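\documentclass[11pt]{article}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\FLM}{\textsc{FLM}\xspace}
\newcommand{\UFL}{\textsc{UFL}\xspace}
\newcommand{\Exchange}{\textsc{Exchange}\xspace}
\newcommand{\open}{\mathrm{open}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PMM}{P_\mathrm{MM}}
\newcommand{\val}{\mathrm{val}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Facility Location with Matching:\\ Better Algorithms and a Lower Bound Above 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

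\begin{abstract}
In \textsc{Facility Location with Matching}, we open facilities, choose a maximum matching in a compatibility graph on the clients, and send both clients of every matched pair to one open facility. Abbasi, B\"ohm, Byrka, Mohammadi, and Shin introduced the problem and obtained approximation ratios of $3.868$ in general and $2.218$ for graphs with a perfect matching. The known lower bound was $1.463$.

We give a $2.46$-approximation algorithm for arbitrary compatibility graphs. It opens facilities at random and moves the matching towards each new facility along alternating paths. For graphs with a perfect matching we obtain the ratio $2.035$, which is within one percent of optimal: we prove that, even for such graphs, it is NP-hard to achieve any ratio below $\alpha^*\approx2.0177$, the root of $\alpha=2+\eu^{-2\alpha}$. In this case the integrality gap of the relaxation of Abbasi et al.\ also lies between $\alpha^*$ and $2.035$.
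\end{abstract}

\section{Introduction}\label{sec:intro}

A facility location problem asks which sites to open and how to connect clients to them at the least total cost. In an online game or a similar match-making service, clients are served in pairs. Only certain pairs are acceptable, as many pairs as possible should be formed, and the two members of a pair must use the same server. Abbasi, B\"ohm, Byrka, Mohammadi, and Shin~\cite{abbasi} modelled this as \textsc{Facility Location with Matching} (\FLM). The problem contains \textsc{Uncapacitated Facility Location} (\UFL), metric minimum-cost maximum matching, and the even-constrained problem of Kim, Shin, and An~\cite{kim}.

Abbasi et al.\ gave a linear programming (LP) relaxation and a $3.868$-approximation algorithm. Their algorithm fixes a matching, reroutes the fractional solution onto it, and applies the \UFL rounding of Byrka and Aardal~\cite{byrkaaardal}. When a perfect matching exists, a second algorithm of theirs achieves $2.218$. Their lower bound is the $1.463$ of Guha and Khuller~\cite{guha} for \UFL. Since then, $1.463$ has been shown to be the exact threshold of \UFL~\cite{openai,byrka26,hmm}. This alone improves neither ratio for \FLM, because both analyses use the Byrka--Aardal guarantee in a range where it was already optimal.

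A small example shows the main difficulty for general graphs. Let the compatibility graph be a star with $n$ leaves, each sitting at its own facility. Put these facilities at distance $1$ from the center and at distance $2$ from one another. A fractional solution may open each facility to the extent $1/n$. If we pick the matched leaf independently of the open facilities, then its facility is almost surely closed, and the pair pays $3$ instead of $1$. The matching therefore has to respond to the openings.

\paragraph{Our contribution.}
We improve both upper bounds and the lower bound.

In Section~\ref{sec:general} we give a $2.46$-approximation algorithm for every compatibility graph. It starts from a \UFL solution and opens further facilities at the rates given by an LP solution. Each opening switches alternating paths that bring a currently unmatched client into the matching. These switches leave the distribution of each edge unchanged, and every pair that contains a newly matched client can use the new facility directly. To make the switches possible, Section~\ref{sec:lp} strengthens the relaxation with one system of constraints for each maximum matching. We generate these constraints only when the rounding needs them.

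In Section~\ref{sec:perfect} we give a $2.035$-approximation algorithm for graphs with a perfect matching. A pair is served well as soon as either of its clients has a nearby open facility. Using this lowers the assignment factor at opening factor $\lambda$ from the $2+2\eu^{-\lambda}$ of~\cite{abbasi} to $2+2\eu^{-2\lambda}$.

In Section~\ref{sec:hard} we prove that, unless $\mathrm P=\mathrm{NP}$, the assignment factor cannot go below $2+\eu^{-2\lambda}$. In particular, no ratio below $\alpha^*\approx2.0177$ is achievable, so \FLM has no $2$-approximation algorithm. The hard instances are bipartite and have perfect matchings.

We do not determine the exact threshold. It lies in $[2.017,2.035]$ for graphs with a perfect matching and in $[2.017,2.46]$ in general. Section~\ref{sec:concl} discusses the remaining gaps.

\paragraph{Further related work.}
Adding facilities to an initial solution is a classical way to trade opening cost for assignment cost~\cite{guha,charikar,myz}, and Hajiaghayi, Mahdian, and Mirrokni~\cite{hmm} do it by sampling from the LP solution. Analyses with exponential clocks are familiar from submodular maximization~\cite{ccpv}. Alternating paths are also grouped by their terminal facility in Dabas's work on capacitated facility location with outliers~\cite{dabas}. The round-or-cut method appears in Carr et al.~\cite{carr} and was used for facility location by An, Singh, and Svensson~\cite{an}. The rounding in Section~\ref{sec:perfect} is essentially the clustered rounding of~\cite{chudak,sviridenko,byrkaaardal}, followed by the matching step of~\cite{abbasi}; the new part is its analysis for pairs. Our reduction puts a compatibility graph on Feige's partition systems~\cite{feige} and sets the opening costs as in~\cite{guha}.

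\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem definition.}
An instance consists of facilities $F$, clients $V$, a metric $d$ on $F\cup V$, opening costs $f:F\to\R_+$, and a compatibility graph $G=(V,E)$. We assume that $E\ne\emptyset$ and, after scaling, that all data are integers. For $e=\{j,k\}\in E$, put $d(e):=d(j,k)$ and $d(i,e):=d(i,j)+d(i,k)$. For $S\subseteq F$, put $f(S):=\sum_{i\in S}f(i)$, $d(S,v):=\min_{i\in S}d(i,v)$, and $d(S,e):=\min_{i\in S}d(i,e)$.

A solution consists of a set $S\subseteq F$, a maximum matching $M$, and an assignment of the edges of $M$ to $S$. Under the best assignment it costs $f(S)+\sum_{e\in M}d(S,e)$. We write $\OPT$ for the minimum cost. A \emph{$(\lambda_f,\lambda_c)$-approximation algorithm} pays at most $\lambda_f$ times the opening cost plus $\lambda_c$ times the assignment cost of any solution.

The following consequences of the triangle inequality are from~\cite{abbasi}.

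\begin{lemma}\label{lem:triangle}
For $e=\{j,k\}$ and $i\in F$, we have $d(e)\le d(i,e)\le d(e)+2\min\{d(i,j),d(i,k)\}$. Hence $d(S,e)\le d(e)+d(S,j)+d(S,k)$ for every nonempty $S\subseteq F$.
\end{lemma}

\paragraph{\textsc{Uncapacitated Facility Location}.}
In \UFL each client is assigned on its own, and clients may share a location. A fractional solution $(a,y)$ satisfies $\sum_ia_{i,v}=1$ and $0\le a_{i,v}\le y_i\le1$. We use the next result as a black box. It rests on OpenAI's analysis~\cite{openai} of the iterative rounding of Byrka et al.~\cite{byrka26}. We state the form given by Rounding~1 of~\cite{hmm}, with the constant $1+2/\eu$ rounded up.

\begin{proposition}[\cite{hmm}]\label{prop:ufl}
Let $\beta:=1.736$. Given a metric \UFL instance and a fractional solution $(a,y)$, one can compute in polynomial time a nonempty set $S$ with
\[
f(S)+\sum_vd(S,v)\le\sum_if(i)y_i+\beta\sum_{i,v}d(i,v)a_{i,v}.
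\]
\end{proposition}

\paragraph{Maximum matching.}
Let $\delta(v)$ be the set of edges at $v$, let $\chi^M$ be the incidence vector of $M$, and let $\PMM$ be the convex hull of the maximum matchings of $G$. A client is \emph{covered} by $M$ if it lies on an edge of $M$, and \emph{exposed} otherwise. A maximum matching never exposes both ends of an edge. For the following facts, see~\cite{schrijver}.

\begin{proposition}\label{prop:matching}
The symmetric difference of two maximum matchings consists of vertex-disjoint alternating cycles and alternating paths of even length. The polytope $\PMM$ has a polynomial-time separation oracle, and each of its points can be written in polynomial time as a convex combination of maximum matchings.
\end{proposition}

\section{LP relaxation}\label{sec:lp}

The variable $y_i$ indicates that facility $i$ is open, and $x_{i,e}$ indicates that the pair $e$ is matched and assigned to $i$. We abbreviate
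\[
x_e:=\sum_ix_{i,e},\qquad x_{i,v}:=\sum_{e\in\delta(v)}x_{i,e},\qquad z_v:=\sum_ix_{i,v},\qquad u_v:=1-z_v,\qquad u_{\{j,k\}}:=u_j+u_k.
\]
Let $\open(y):=\sum_if(i)y_i$ and $\conn(x):=\sum_{i,e}d(i,e)x_{i,e}$. The relaxation of~\cite{abbasi}, with the harmless bound $y\le1$ added, is
\begin{equation}
\min\big\{\open(y)+\conn(x)\;:\;(x_e)_{e\in E}\in\PMM,\ \ x_{i,v}\le y_i\le1\ \ \forall i,v,\ \ x\ge0\big\}.\tag{$\mathrm{LP}_{\mathrm{FLM}}$}\label{lp}
\end{equation}
Section~\ref{sec:perfect} needs nothing more. For general graphs we add two kinds of constraints.

The first lets a partly matched client borrow its missing assignment from a neighbor. For every edge $\{j,k\}$, taken in both orders, we require
\begin{equation}\label{eq:borrow}
\sum_{i\in F}\min\{y_i-x_{i,j},\,x_{i,k}\}\ge u_j .
\end{equation}
These constraints are convex and easy to separate. They hold for integral solutions: if $j$ is exposed, then $k$ is covered, and the facility serving $k$ contributes $1$.

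The second describes how a matching can react to an opening. Introduce a dummy index $0$ with $y_0:=1$ and $x_{0,e}:=0$. A \emph{plan} for $(x,y)$ at a maximum matching $M$ is a family of vectors $w^i\in\R^E$, one for each $i\in F\cup\{0\}$, such that
\begin{align}
&w^i\in y_i\cdot\PMM&&\text{for all }i,\label{p1}\\
&\textstyle\sum_{i\in F\cup\{0\}}\big(w^i_e-y_i\chi^M_e\big)=x_e-\chi^M_e&&\text{for all }e,\label{p2}\\
&w^i_e=x_{i,e}&&\text{for all $i$ and all $e$ with an end exposed by }M,\label{p3}\\
&\textstyle\sum_{e\in\delta(v)}w^i_e\ge x_{i,v}&&\text{for all }i,v.\label{p4}
\end{align}
The vector $w^i/y_i$ will give the edge probabilities of the matching that replaces $M$ when $i$ opens.

\begin{lemma}\label{lem:plan}
Let $M$ be any maximum matching.
\begin{enumerate}
\item[(a)] Every integral solution has a plan at $M$.
\item[(b)] If $(x,y)$ is feasible to \eqref{lp}, then $(x,\mathbf 1)$ has a plan at $M$.
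\item[(c)] Given such an $(x,y)$, one can find in polynomial time either a plan at $M$ or a linear inequality that is violated by $(x,y)$ and valid for all integral solutions. Its encoding length is polynomial in the size of the instance.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let the solution open $S$ and use the matching $M^*$. Each path of $M\mathbin\triangle M^*$ has exactly one end exposed by $M$. The edge at that end belongs to $M^*$, and we give the path to the facility serving this edge. We give all cycles to $0$. For $i\in S\cup\{0\}$, let $M^i$ be obtained from $M$ by switching the components given to $i$, and set $w^i:=\chi^{M^i}$. Set $w^i:=0$ for the other facilities.

Each $M^i$ is a maximum matching, and each component is switched exactly once. This gives \eqref{p1} and \eqref{p2}. An edge with an end exposed by $M$ lies in $M^i$ exactly when it lies in $M^*$ and is served by $i$, which gives \eqref{p3}. For \eqref{p4}, suppose that $v$ is served by $i$. If $M$ exposes $v$, then the path ending at $v$ is switched in $M^i$. Otherwise both $M$ and $M^*$ cover $v$, and no switch exposes it.

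(b) Draw a maximum matching with edge probabilities $x_e$, assign each of its edges $e$ to $i$ with probability $x_{i,e}/x_e$, and open all facilities. This random integral solution has mean $(x,\mathbf 1)$. Average the plans from (a).

(c) The triples $(x,y,w)$ with $0\le x,y\le1$ that satisfy \eqref{p1}--\eqref{p4} form a polytope. It has a polynomial-time separation oracle, because \eqref{p1} is the description of $\PMM$ with its right-hand sides multiplied by $y_i$. By the equivalence of separation and optimization~\cite{gls}, we can find a plan if one exists, and otherwise separate $(x,y)$ from the projection of this polytope. By (a), the projection contains all integral solutions.
\end{proof}

\section{2.46-approximation algorithm for \FLM}\label{sec:general}

Section~\ref{sec:exchange} presents the subroutine \Exchange, which opens facilities while updating a matching. Section~\ref{sec:main} combines it with Proposition~\ref{prop:ufl}.

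\subsection{Subroutine \Exchange}\label{sec:exchange}

\paragraph{Subroutine description.}
The input is a feasible solution $(x,y)$ to \eqref{lp} and a duration $T>0$. Every $i\in F\cup\{0\}$ has an independent Poisson clock of rate $y_i$. When its clock rings, $i$ makes a \emph{step}: it opens, unless $i=0$, and the matching is redrawn according to the current plan. If we ever reach a matching at which there is no plan, we stop and return a violated inequality. See Algorithm~\ref{alg:exchange}. The expected number of steps is at most $T(|F|+1)$.

\begin{algorithm}[ht]
\caption{$\Exchange((x,y),T)$}\label{alg:exchange}
\begin{algorithmic}[1]
\State $S_1\gets\emptyset$; draw a maximum matching $M$ with edge probabilities $x_e$
\Loop
\State Apply Lemma~\ref{lem:plan}(c) to $M$; if it gives an inequality, \Return that inequality
\State Let $w$ be the plan found, and wait until the clock of some $i\in F\cup\{0\}$ rings
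\State If the total elapsed time exceeds $T$, \Return $(S_1,M)$
\State If $i\ne0$, add $i$ to $S_1$
\State Replace $M$ by a random maximum matching with edge probabilities $w^i_e/y_i$
\EndLoop
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis.}
Let $q:=\eu^{-T}$. For a client $v$ and a radius $\tau\ge0$, let $m_v(\tau):=\sum_{i:\,d(i,v)\le\tau}x_{i,v}$. All our bounds are expressed through the linear functional
\[
\langle h\rangle:=\sum_{v\in V}\ \sum_{e\in\delta(v)}\ \sum_{i\in F}x_{i,e}\int_0^{d(i,v)}h\big(m_v(\tau),u_e\big)\,d\tau
\]
of a function $h(m,u)$. Note that $\langle1\rangle=\conn(x)$. If $h$ depends only on $m$, then
\begin{equation}\label{eq:bracket}
\langle h\rangle=\sum_v\int_0^\infty\big(z_v-m_v(\tau)\big)\,h(m_v(\tau))\,d\tau .
\end{equation}
Define
\begin{gather*}
\psi(m):=\int_0^T\eu^{-(T-s)-ms}\,ds,\qquad\Gamma(m):=\int_0^T\eu^{-(1+m)s}\,ds,\\
g(m,u):=\max\big\{0,\ (1-q)\eu^{-mT}-(1-u)\Gamma(m)\big\}.
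\end{gather*}
The goal of this subsection is the following bound.

\begin{lemma}\label{lem:exchange}
Fix a nonempty set $S_0\subseteq F$. Let $Z:=f(S_1)+\sum_{e\in M}d(S_0\cup S_1,e)$ if \Exchange returns $(S_1,M)$, and let $Z:=0$ if it returns an inequality. Then
\[
\E Z\le T\cdot\open(y)+\conn(x)+q\sum_vz_v\,d(S_0,v)+\langle\psi-g\rangle .
\]
\end{lemma}

To avoid conditioning, we analyze an \emph{extended process} that never stops early. While its matching has no plan for $(x,y)$, it uses a plan for $(x,\mathbf1)$ from Lemma~\ref{lem:plan}(b), with all clocks running at rate $1$. It agrees with \Exchange on every run that returns a pair $(S_1,M)$. We say that an edge \emph{enters directly through $i$} if it joins $M$ in a step of $i$ and one of its ends was exposed just before that step.

\begin{lemma}\label{lem:rates}
In every state of the extended process, the following hold.
\begin{enumerate}
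\item[(a)] An edge $e\notin M$ enters at rate $x_e$, and an edge $e\in M$ leaves at rate $1-x_e$.
\item[(b)] A covered client $v$ becomes exposed at rate $u_v$.
\item[(c)] An edge $e$ with an exposed end enters directly through $i$ at rate $x_{i,e}$.
\item[(d)] We can let steps \emph{mark} clients so that steps of $i$ mark $v$ at rate exactly $x_{i,v}$. A step marks $v$ only if $v$ is covered after it, and it always marks $v$ if an edge at $v$ enters directly.
\end{enumerate}
Moreover, at each time $s$ we have $\Pr[e\in M]=x_e$, and $e$ has an exposed end with probability $u_e$.
\end{lemma}
\begin{proof}
Part (a) restates \eqref{p2}. Part (b) follows by summing \eqref{p2} over $\delta(v)$, and part (c) restates \eqref{p3}.

For (d), the steps of $i$ in which an edge at $v$ enters directly have rate at most $x_{i,v}$, by (c). They are among the steps of $i$ after which $v$ is covered, which have rate at least $x_{i,v}$, by \eqref{p4}. Mark $v$ in all steps of the first kind, and in the remaining steps of the second kind with the probability that brings the rate to $x_{i,v}$.

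By (a), the function $P(s):=\Pr[e\in M]$ satisfies $P'=x_e-P$ and $P(0)=x_e$, so it is constant. Hence $v$ is exposed with probability $u_v$. The two ends of an edge are never exposed together, so their probabilities add.
\end{proof}

Let $X_v$ be the least distance from $v$ to a facility that has marked it by time $T$. If $v$ is never marked, let $X_v:=d(S_0,v)$. In both cases $d(S_0\cup S_1,v)\le X_v$. For a fixed radius $\tau$, call a mark \emph{near} if it comes from a facility within distance $\tau$ of $v$. Near marks arrive at rate $m_v(\tau)$ in every state, so there is none by time $s$ with probability $\eu^{-m_v(\tau)s}$.

\begin{lemma}\label{lem:vertex}
The expected sum of $X_v$ over the clients covered at time $T$ equals $q\sum_vz_v\,d(S_0,v)+\langle\psi\rangle$.
\end{lemma}
\begin{proof}
Fix $v$ and $\tau$, and put $m:=m_v(\tau)$. Let $P(s)$ be the probability that, at time $s$, the client $v$ is covered and has no near mark. This state is left by a near mark, at rate $m$, or by exposure, at rate $u_v$. By Lemma~\ref{lem:rates}(d), no step does both. The state is entered when $v$ is exposed, has no near mark, and becomes covered with a mark that is not near. Such steps have rate $z_v-m$. Therefore
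\[
P'=-(m+u_v)P+(z_v-m)(\eu^{-ms}-P)=-P+(z_v-m)\eu^{-ms},\qquad P(0)=z_v,
\]
and so $P(T)=qz_v+(z_v-m)\psi(m)$.

Taking $\tau$ large shows that $v$ ends covered and unmarked with probability $qz_v$. Hence it ends covered, marked, and with $X_v>\tau$ with probability $(z_v-m)\psi(m)$. Integrate over $\tau$ and use \eqref{eq:bracket}.
\end{proof}

Let $D_{i,e}$ be the event that $e\in M$ at time $T$ and its last entry was a direct one through $i$. An edge for which some $D_{i,e}$ occurs is called \emph{direct}.

\begin{lemma}\label{lem:direct}
We have $\Pr[D_{i,e}]=\kappa_ex_{i,e}$ for a number $\kappa_e$ that does not depend on $i$. Moreover, for $v\in e$ and $\tau<d(i,v)$,
\[
\Pr[D_{i,e}\text{ and }X_v>\tau]\ge x_{i,e}\,g\big(m_v(\tau),u_e\big).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rates}, direct entries of $e$ through $i$ have density $u_ex_{i,e}$ at every time $s$. The edge then stays until time $T$ with probability $\eu^{-(1-x_e)(T-s)}$. This proves the first claim.

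For the second, put $m:=m_v(\tau)$. At time $s$, with probability at least $u_e+\eu^{-ms}-1$, the edge $e$ has an exposed end and $v$ has no near mark. A direct entry through $i$ then marks $v$, but this mark is not near. Afterwards, steps that remove $e$ or give $v$ a near mark have total rate at most $1+m$. The probability in question is thus at least
\[
x_{i,e}\int_0^T\big(u_e-1+\eu^{-ms}\big)\,\eu^{-(1+m)(T-s)}\,ds=x_{i,e}\big[(1-q)\eu^{-mT}-(1-u_e)\Gamma(m)\big].
\]
It is also nonnegative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
The clocks of \Exchange have rates $y_i$, so the openings contribute at most $T\cdot\open(y)$ to $\E Z$.

For the assignment cost, consider the final matching $M$ of the extended process. For $e\in M$, let $L_e:=d(i,e)$ if $D_{i,e}$ occurs, and $L_e:=d(e)$ if $e$ is not direct. A direct edge costs at most $L_e$. By Lemma~\ref{lem:triangle}, any other edge $e=\{j,k\}$ costs at most $L_e+X_j+X_k$. The assignment cost is therefore at most the nonnegative quantity
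\[
\sum_{e\in M}L_e+\sum_{v\text{ covered}}X_v-\sum_{e\text{ direct}}\ \sum_{v\in e}X_v .
\]
The edge $e$ contributes $\kappa_e\sum_ix_{i,e}d(i,e)+(1-\kappa_e)x_ed(e)$ to the expectation of the first sum. Here $(1-\kappa_e)x_e$ is a probability and $d(e)\le d(i,e)$, so the first sum has expectation at most $\conn(x)$. Lemma~\ref{lem:vertex} evaluates the second sum. Integrating the bound of Lemma~\ref{lem:direct} over $\tau<d(i,v)$ shows that the third sum has expectation at least $\langle g\rangle$.
\end{proof}

\subsection{Main algorithm}\label{sec:main}

\paragraph{Algorithm description.}
We fix $T:=1.459$ and try the budgets $B=0,\,1,\,1.0001,\,1.0001^2,\dots$ in order. For a given $B$, we delete the edges with $d(e)>B$ and then the isolated clients. If this decreases the size of a maximum matching, we pass to the next budget.

Otherwise we run the ellipsoid method on the remaining graph. It searches for a point that is feasible to \eqref{lp}, satisfies \eqref{eq:borrow} and $\open(y)+\conn(x)\le B$, and has a plan at every maximum matching. All conditions but the last are separated directly. When a query point $(x,y)$ satisfies them, we try to round it.

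Let $A_v$ be the cheapest fractional assignment of $v$ alone, that is,
\[
A_v:=\min\Big\{\sum_id(i,v)a_i\;:\;\sum_ia_i=1,\ 0\le a_i\le y_i\Big\}.
\]
Put $N:=10^5|V|$. We form a \UFL instance with opening costs $Nf$ and with $n_v$ copies of each client $v$, where $n_v$ is an integer with $Nqz_v\le n_v\le Nqz_v+2$. Proposition~\ref{prop:ufl}, applied to $y$ and the assignments defining the $A_v$, gives a set $S_0$. We then repeat \Exchange until it yields a cut or a cheap solution. See Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{A $2.46$-approximation algorithm for \FLM}\label{alg:main}
\begin{algorithmic}[1]
\For{$B=0,\,1,\,1.0001,\,1.0001^2,\dots$}
\State Prune $G$; skip this $B$ if its matching number drops
\For{each query point $(x,y)$ of the ellipsoid method that passes the direct tests}
\State Compute $S_0$ by Proposition~\ref{prop:ufl}
\Repeat
\State Run $\Exchange((x,y),T)$
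\State If it returns $(S_1,M)$ and $(S_0\cup S_1,M)$ costs at most $2.4596B$, \Return this solution
\Until{\Exchange returns an inequality}
\State Give that inequality to the ellipsoid method
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis.}
The main result of this section is the following.

\begin{theorem}\label{thm:general}
For every compatibility graph, Algorithm~\ref{alg:main} runs in expected polynomial time and returns a solution of cost at most $2.46\cdot\OPT$.
\end{theorem}

We need one bound on the values $A_v$ and one scalar inequality.

\begin{lemma}\label{lem:backup}
At every point that the algorithm rounds, $A_v\le2B$ for all $v$, and
\[
\sum_vz_vA_v\le\big\langle1+m+u+\min\{u,1-m\}\big\rangle .
\]
\end{lemma}
\begin{proof}
Write $\bar m_v(\tau):=z_v-m_v(\tau)$, so that $\int_0^\infty\bar m_v\,d\tau=\sum_ix_{i,v}d(i,v)$. Let $e=\{j,k\}$ be an edge. By \eqref{eq:borrow}, there is a vector $a$ with $\sum_ia_i=u_j$ and $0\le a_i\le\min\{y_i-x_{i,j},x_{i,k}\}$. Then $(x_{i,j}+a_i)_i$ is a feasible assignment for $j$. The mass of $a$ farther than $\tau$ from $k$ is at most $\min\{u_j,\bar m_k(\tau)\}$. Since $d(i,j)\le d(e)+d(i,k)$,
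\begin{equation}\label{eq:Aj}
A_j\le\int_0^\infty\bar m_j\,d\tau+u_jd(e)+\int_0^\infty\min\{u_j,\bar m_k\}\,d\tau .
\end{equation}
No client is isolated, so this gives $A_j\le\conn(x)+d(e)\le2B$ for every $j$.

Now multiply \eqref{eq:Aj} by $x_e$ and sum over all edges in both orders. The left side becomes $\sum_vz_vA_v$. The first term on the right contributes at most $\langle1\rangle$. The second contributes $\sum_ex_eu_ed(e)\le\sum_{i,e}x_{i,e}u_ed(i,e)=\langle u\rangle$. The third contributes at most
\[
\sum_k\int_0^\infty\sum_{e\in\delta(k)}\sum_ix_{i,e}\min\{u_e,\bar m_k(\tau)\}\,d\tau .
\]
In this sum, the terms with $d(i,k)\le\tau$ add up to at most $m_k(\tau)\bar m_k(\tau)$, which gives $\langle m\rangle$ by \eqref{eq:bracket}. In the other terms we use $\bar m_k\le1-m_k$, which gives $\langle\min\{u,1-m\}\rangle$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $T=1.459$ and $c:=\beta q$. For all $m,u\in[0,1]$,
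\[
\psi(m)-g(m,u)+c\,\big(1+m+u+\min\{u,1-m\}\big)\le1.457 .
\]
\end{lemma}
\begin{proof}
Here $q=0.23246\ldots$ and $c=0.40356\ldots$. The function $\Gamma$ decreases from $1-q<0.768$ to $(1-q^2)/2>0.472$, so $c\le\Gamma(m)\le2c$. Bounding a minimum by a weighted average gives
\[
c\min\{u,1-m\}\le(\Gamma(m)-c)\,u+(2c-\Gamma(m))(1-m).
\]
Substitute this and $g\ge(1-q)\eu^{-mT}-(1-u)\Gamma(m)$. The terms in $u$ cancel, and the left side of the claim is at most
\[
H(m):=\psi(m)-(1-q)\eu^{-mT}+m\Gamma(m)+c(3-m).
\]
Since $1-q=\int_0^T\eu^{-(T-s)}ds$, we have
\[
H''(m)=\int_0^T\eu^{-(T-s)}\big(s^2\eu^{-ms}-T^2\eu^{-mT}\big)\,ds+\int_0^Ts(ms-2)\,\eu^{-(1+m)s}\,ds .
\]
Both integrands are nonpositive, because $mT\le2$ and hence $s^2\eu^{-ms}$ increases on $[0,T]$. So $H$ is concave. The formulas $\psi(m)=(\eu^{-mT}-q)/(1-m)$ and $\Gamma(m)=(1-q\eu^{-mT})/(1+m)$ give, to within $10^{-5}$,
\[
H(0.7)=1.45461,\qquad H(0.75)=1.45556,\qquad H(0.8)=1.45509 .
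\]
By concavity the maximum is attained in $[0.7,0.8]$. It is at most $2H(0.75)-\min\{H(0.7),H(0.8)\}<1.457$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix a point $(x,y)$ that the algorithm rounds. Divide the guarantee of Proposition~\ref{prop:ufl} by $N$ and use $A_v\le2B$. This gives
\[
f(S_0)+q\sum_vz_v\,d(S_0,v)\le\open(y)+c\sum_vz_vA_v+10^{-4}B .
\]
Combining this with Lemmas~\ref{lem:exchange}, \ref{lem:backup}, and~\ref{lem:scalar}, we get
\begin{equation}\label{eq:total}
f(S_0)+\E Z\le(1+T)\cdot\open(y)+2.457\cdot\conn(x)+10^{-4}B\le2.4591B .
\end{equation}
By Markov's inequality, one call of \Exchange returns an inequality or gives a solution of cost at most $2.4596B$ with probability at least $2\cdot10^{-4}$. (For $B=0$ this happens with probability $1$.) Each query thus takes a constant expected number of calls.\footnote{The number of steps in a call is Poisson distributed. Sampling it within total variation distance $10^{-5}$ suffices.} The ellipsoid method makes polynomially many queries for each budget~\cite{gls}.

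Suppose that $B\ge\OPT$. By Lemma~\ref{lem:triangle}, an optimal matching survives the pruning, so the matching number does not drop. By Lemma~\ref{lem:plan}, an optimal solution satisfies every inequality that we generate. The ellipsoid method therefore cannot report infeasibility, and the algorithm returns a solution. Hence it stops after polynomially many budgets, at some $B\le1.0001\cdot\OPT$. Finally, $2.4596\cdot1.0001<2.46$.
\end{proof}

\section{2.035-approximation algorithm for \FLM with a perfectly matchable compatibility graph}\label{sec:perfect}

In this section $G$ has a perfect matching, so $z_v=1$ for every client $v$.

\paragraph{Algorithm description.}
Let $(x,y)$ be an optimal solution to \eqref{lp}, and let $\lambda\ge2.011$. As usual, we split the facilities into polynomially many co-located \emph{pieces}, so that the assignment $(x_{i,v})_i$ of each client $v$ consists of whole pieces. We write $y_i$ also for the mass of a piece and $y(U):=\sum_{i\in U}y_i$. Opening a piece means opening its facility.

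Let $N_v$ be the set of pieces used by $v$, so $y(N_v)=1$. After further splitting, $N_v$ divides into a \emph{close half} and a \emph{distant half}, each of mass $1/2$. Let $r_v$ be the largest distance from $v$ to its close half. Let $c_v$ and $h_v$ be the average distances from $v$ to the close and the distant half. Then
\begin{equation}\label{eq:halves}
c_v\le r_v\le h_v,\qquad\sum_v\frac{c_v+h_v}2=\conn(x),\qquad\sum_ix_{i,v}\big(r_v-d(i,v)\big)_+=\frac{r_v-c_v}2,
\end{equation}
where $t_+:=\max\{t,0\}$. The rounding is given in Algorithm~\ref{alg:perfect}.

\begin{algorithm}[ht]
\caption{A $2.035$-approximation algorithm for a perfectly matchable compatibility graph}\label{alg:perfect}
\begin{algorithmic}[1]
\State Solve \eqref{lp} and split the facilities into pieces
\For{each client $v$ in nondecreasing order of $r_v$}
\State If the close half of $v$ is disjoint from all earlier clusters, make it a \emph{cluster}
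\EndFor
\State Independently in each cluster, open exactly one piece, choosing $i$ with probability $2y_i$
\State Also open each piece $i$ independently, with probability $\min\{1,(\lambda-2)y_i\}$ if it lies in a cluster and $\min\{1,\lambda y_i\}$ otherwise
\State \Return the open set $S$ and a minimum-cost perfect matching for the costs $d(S,e)$
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis.}
Let $p:=\eu^{-\lambda}$. The condition $\lambda\ge2.011$ ensures that $\sqrt p+p\le1/2$. We first record the standard properties of the rounding.

\begin{lemma}\label{lem:cluster}
We have $\E f(S)\le\lambda\cdot\open(y)$, and $d(S,v)\le3r_v$ for every client $v$. For every set $U$ of pieces, no piece of $U$ opens with probability at most $p^{y(U)}$.
\end{lemma}
\begin{proof}
Each piece $i$ opens with probability at most $\lambda y_i$. The close half of $v$ meets the cluster of some client $v'$ with $r_{v'}\le r_v$, and the piece opened there is within $r_v+2r_{v'}$ of $v$. For the last claim, apply $1-t\le\eu^{-t}$ to each independent choice.
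\end{proof}

Fix an edge $e=\{j,k\}$. We will turn the last claim into a bound on $d(S,e)$ by giving weights to the pieces of $N_j\cup N_k$. Define
\[
\gamma:=p-p^2,\qquad\theta_1:=1-\sqrt p+\gamma/2,\qquad\theta_2:=1-p^2-\theta_1 .
\]
Since $\sqrt p\le1/2$, we have $\theta_1\ge\theta_2$, $3\gamma\le1$, and $2\theta_2-3\gamma=2\sqrt p-4p+2p^2\ge0$. For $v\in\{j,k\}$, let $\omega_v(i)$ equal $\theta_1$ on the close half of $v$, $\theta_2$ on its distant half, and $0$ outside $N_v$. The \emph{weight} of a piece is
\[
W_i:=y_i\big(\omega_j(i)+\omega_k(i)-\gamma\cdot\mathbf 1[i\in N_j\cap N_k]\big)\ge0 .
\]
With $s:=y(N_j\cap N_k)$, the total weight is $1-p^2-\gamma s$.

\begin{lemma}\label{lem:weights}
Every $U\subseteq N_j\cup N_k$ satisfies $\sum_{i\in U}W_i\le1-p^{y(U)}$.
\end{lemma}
\begin{proof}
The clients $j$ and $k$ have four halves in total. A piece of $U$ lies either in exactly one of them, or in one half of $j$ and one half of $k$. This gives four \emph{single} and four \emph{shared} types. The function $\sum_{i\in U}W_i+p^{y(U)}$ is convex in the eight masses of these types.

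The masses are nonnegative, and those that involve any one half sum to at most $1/2$. The matrix of these constraints is the incidence matrix of $K_{2,2}$ with an identity matrix appended, so it is totally unimodular. It therefore suffices to check the vertices. At a vertex, $n$ types have mass $1/2$, the others have mass $0$, and no half is used twice. The case $n=0$ is trivial. Because $\theta_1\ge\theta_2\ge\gamma$, the largest weights for $n=1,2,3,4$ are as follows.
\[
\begin{array}{c|c|l}
n&\text{shared types}&\text{weight}\\\hline
1&1&\theta_1-\gamma/2=1-p^{1/2}\\
2&2&\theta_1+\theta_2-\gamma=1-p\\
3&1&\theta_1+\theta_2-\gamma/2=1-(p+p^2)/2\\
4&0&\theta_1+\theta_2=1-p^2
\end{array}
\]
Each of them is at most $1-p^{n/2}$.
\end{proof}

\begin{lemma}\label{lem:pair}
For every edge $e$ and every facility $i^*$,
\[
\E\,d(S,e)\le d(i^*,e)+\sum_{v\in e}\Big[\theta_1c_v+\theta_2h_v+3p^2r_v+3\gamma\big(r_v-d(i^*,v)\big)_+\Big].
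\]
\end{lemma}
\begin{proof}
Let $e=\{j,k\}$, $r:=(r_j+r_k)/2$, and $\val(i):=(d(i,e)-d(e))/2$. By Lemma~\ref{lem:triangle}, $0\le\val(i)\le\min\{d(i,j),d(i,k)\}$. We have $d(S,e)=d(e)+2Y$, where $Y:=\min_{i\in S}\val(i)\le3r$. Apply Lemmas~\ref{lem:cluster} and~\ref{lem:weights} to the pieces of $N_j\cup N_k$ with $\val(i)\le\tau$. This gives
\[
\E Y\le\int_0^{3r}\Big(1-\sum_{i:\,\val(i)\le\tau}W_i\Big)d\tau\le\sum_iW_i\val(i)+3r\,(p^2+\gamma s).
\]
A piece that lies only in $N_v$ satisfies $W_i\val(i)\le y_i\omega_v(i)d(i,v)$. A piece in $N_j\cap N_k$ satisfies
\begin{align*}
W_i\val(i)&\le y_i\Big[\sum_{v\in e}(\omega_v(i)-\theta_2)\val(i)+2\theta_2\val(i)\Big]\\
&\le y_i\Big[\sum_{v\in e}\omega_v(i)\,d(i,v)-\theta_2\,d(e)\Big],
\end{align*}
where we used $2\val(i)=d(i,j)+d(i,k)-d(e)$. Summing over the pieces, we obtain
\[
\E\,d(S,e)\le d(e)+\sum_{v\in e}\big[\theta_1c_v+\theta_2h_v+3p^2r_v\big]+s\big(6\gamma r-2\theta_2d(e)\big).
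\]
Since $2\theta_2\ge3\gamma$ and $s\le1$, the last term is at most $3\gamma(2r-d(e))_+$. The function $t\mapsto t+3\gamma(2r-t)_+$ is nondecreasing, so we may replace $d(e)$ by $d(i^*,e)$. Finally, $(2r-d(i^*,e))_+\le\sum_{v\in e}(r_v-d(i^*,v))_+$.
\end{proof}

These lemmas give the main result of the section.

\begin{theorem}\label{thm:perfect}
Let $G$ have a perfect matching and let $\lambda\ge2.011$. The expected cost of Algorithm~\ref{alg:perfect} is at most $\lambda\cdot\open(y)+(2+2\eu^{-2\lambda})\cdot\conn(x)$. For $\lambda=2.035$, the approximation ratio is at most $2.035$, and so is the integrality gap of \eqref{lp} on such instances.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:cluster} bounds the opening cost. Since $(x_e)_e\in\PMM$, the returned matching costs at most $\sum_ex_e\,d(S,e)$. Multiply the inequality of Lemma~\ref{lem:pair} by $x_{i^*,e}$ and sum over all $i^*$ and $e$. By \eqref{eq:halves}, the expected assignment cost is at most
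\[
\conn(x)+\sum_v\Big[\big(\theta_1-\tfrac32\gamma\big)c_v+\big(\theta_2+3p^2+\tfrac32\gamma\big)h_v\Big].
\]
The two coefficients in the bracket sum to $1+2p^2$. The first equals $1-\sqrt p-p+p^2\ge\frac12+p^2$, so it is at least the second. As $c_v\le h_v$, the bracket is at most $(1+2p^2)(c_v+h_v)/2$. This gives the factor $2+2p^2$, which is below $2.035$ for $\lambda=2.035$.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

A \emph{label cover} instance of degree $h$ has a biregular bipartite graph with sides $U$ and $W$. Each $w\in W$ has $h$ distinct neighbors $u_{w,a}$, indexed by $a\in\Z_h$. There are alphabets $\Sigma$ and $[L]$, and maps $\pi_{w,a}:\Sigma\to[L]$. A labeling $\sigma:U\to\Sigma$ \emph{satisfies} $w$ if the $h$ values $\pi_{w,a}(\sigma(u_{w,a}))$ are all equal. It \emph{weakly satisfies} $w$ if two of them are equal. The instance is \emph{$\eta$-sound} if no labeling weakly satisfies more than an $\eta$ fraction of $W$. The following statement goes back to Feige~\cite{feige}; for this form, see~\cite{dudycz} and~\cite[Theorem~C.2]{barman}.

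\begin{proposition}\label{prop:lc}
For all $h\ge2$ and $\eta>0$ there is a constant $L$ for which it is NP-hard to distinguish instances of degree $h$ in which some labeling satisfies all of $W$ from $\eta$-sound instances.
\end{proposition}

\paragraph{Reduction description.}
Fix $\lambda\ge1$ and $h\ge3$, and put $\varphi:=2\eu^{-2\lambda}$. Rounding $\varphi$ to a nearby rational changes all bounds below by arbitrarily little. Given a label cover instance, let $n:=|W|\,h^L$.

The facilities are the pairs $(u,\sigma)\in U\times\Sigma$, each of opening cost $2n\varphi/|U|$. For each $w\in W$ and each point $v$ of the torus $\Z_h^L$, there are two clients $(w,v,+)$ and $(w,v,-)$. For each \emph{direction} $\ell\in[L]$, the client $(w,v,+)$ is compatible with $(w,v+\mathbf 1_\ell,-)$, where $\mathbf 1_\ell$ is the $\ell$th unit vector. The compatibility graph is bipartite. Choosing one direction for each $w$ gives a perfect matching, which has $n$ pairs.

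For $w$, the facility $(u_{w,a},\sigma)$ has \emph{type} $(\ell,a)$, where $\ell=\pi_{w,a}(\sigma)$. It is \emph{adjacent} to $(w,v,+)$ if $v_\ell=a$, and to $(w,v,-)$ if $v_\ell=a+1$. There are no other adjacencies. A facility and a client are at distance $1$ if they are adjacent and at distance $3$ otherwise. Two distinct facilities, or two distinct clients, are at distance $2$. This is a metric.

\paragraph{Analysis.}
Consider the pair that leaves $(w,v,+)$ in direction $\ell$. Since only the $\ell$th coordinate changes, the facilities adjacent to both of its clients are exactly those of type $(\ell,v_\ell)$.

\begin{lemma}\label{lem:yes}
If some labeling satisfies all of $W$, then there is a solution with opening cost $2n\varphi$ and assignment cost $2n$.
\end{lemma}
\begin{proof}
Open $(u,\sigma(u))$ for every $u\in U$. For each $w$, match in the direction $\ell$ on which its neighbors agree. A facility of type $(\ell,a)$ is open for every $a$, so each pair costs $2$.
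\end{proof}

For the converse, fix a set $S$ of open facilities and put $S_u:=\{\sigma:(u,\sigma)\in S\}$. A type is \emph{active} for $w$ if some open facility has that type. Call $w$ \emph{clean} if, for each $\ell$, at most one type $(\ell,a)$ is active. Let $k_w:=\sum_a|S_{u_{w,a}}|$.

\begin{lemma}\label{lem:torus}
If $w$ is clean, then in every perfect matching the pairs of $w$ have average cost at least $4-2/h+2(1-2/h)^{k_w}$.
\end{lemma}
\begin{proof}
The matching defines a permutation $v\mapsto v+\mathbf 1_{\ell(v)}$ of the torus. A permutation moves as many points out of the set $\{v:v_\ell=a\}$ as into it. Hence the number of points with $\ell(v)=\ell$ and $v_\ell=a$ equals the number with $\ell(v)=\ell$ and $v_\ell=a-1$. This number is thus independent of $a$. Since $w$ is clean, at most a $1/h$ fraction of the pairs have $(\ell(v),v_{\ell(v)})$ active. These pairs cost $2$, and all others cost at least $4$.

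Now let $v$ satisfy $v_\ell\notin\{a,a+1\}$ for every active type $(\ell,a)$. Then no open facility is adjacent to $(w,v,+)$ or to any client compatible with it, so its pair costs $6$. There are at most $k_w$ active types, and they have distinct directions. Such points therefore make up at least a $(1-2/h)^{k_w}$ fraction of the torus.
\end{proof}

\begin{lemma}\label{lem:no}
For every $\varepsilon>0$ there are $h$ and $\eta$, independent of $L$, such that for an $\eta$-sound instance every solution costs more than $2n\,(\varphi\lambda+2+\eu^{-2\lambda}-\varepsilon)$.
\end{lemma}
\begin{proof}
Let $\mu:=|S|/|U|$, so that the opening cost is $2n\varphi\mu$. We may assume that $\mu\le\Lambda:=\lambda+3/\varphi$, since otherwise the opening cost alone suffices. Choose $h$ so that $(1-2/h)^{ht}-1/h>\eu^{-2t}-\varepsilon/2$ for all $t\in[0,\Lambda]$. Put $K:=12h\Lambda/\varepsilon$ and $\eta:=\varepsilon/(12K^2)$.

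By biregularity, $k_w$ has average $h\mu$. Hence $k_w>K$ for at most an $\varepsilon/12$ fraction of $W$. Label each $u$ independently by a uniform element of $S_u$, or arbitrarily if $S_u=\emptyset$. A vertex $w$ that has $k_w\le K$ and is not clean is weakly satisfied with probability at least $1/K^2$. Such vertices thus make up at most a $K^2\eta=\varepsilon/12$ fraction of $W$. Altogether, at most an $\varepsilon/6$ fraction of $W$ is not clean.

The bound in Lemma~\ref{lem:torus} is convex in $k_w$ and never exceeds $6$. By Jensen's inequality, the total cost divided by $2n$ is at least
\[
\varphi\mu+2-\frac1h+\Big(1-\frac2h\Big)^{h\mu}-\frac\varepsilon2>\varphi\mu+2+\eu^{-2\mu}-\varepsilon .
\]
By the choice of $\varphi$, the right side is minimized at $\mu=\lambda$.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\lambda\ge1$ and $\varepsilon>0$. Unless $\mathrm P=\mathrm{NP}$, \FLM has no polynomial-time $(\lambda,\,2+\eu^{-2\lambda}-\varepsilon)$-approximation algorithm, even for bipartite compatibility graphs with a perfect matching. In particular, it is NP-hard to achieve any ratio below the root $\alpha^*=2.0176\ldots$ of $\alpha=2+\eu^{-2\alpha}$. Unconditionally, the integrality gap of \eqref{lp} on these graphs is at least $\alpha^*$.
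\end{theorem}
\begin{proof}
The reduction has polynomial size, since $h$ and $L$ are constants. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, such an algorithm would distinguish the two cases of Proposition~\ref{prop:lc}. The second claim is the case $\lambda=\alpha^*$.

For the integrality gap, take $\lambda=\alpha^*$, and take $h$ and $\eta$ from Lemma~\ref{lem:no}. Choose $L\ge h^2/\eta$ and identify $[L]$ with $\Z_L$. Let $U=\Z_h$, $\Sigma=\Z_L$, and $W=\Z_L^U$, with $u_{w,a}=a$ and $\pi_{w,a}(\sigma)=\sigma+w_a$. Under any labeling, two given neighbors agree on a $1/L$ fraction of $W$, so this instance is $\eta$-sound. Hence $\OPT>2n(\alpha^*(1+\varphi)-\varepsilon)$.

For each $w$, there is exactly one facility of each type. Set $y_i=1/L$ for all $i$, and assign each compatible pair to the extent $1/L$ to the facility adjacent to both of its clients. Then $(x_e)_e$ is the average of $L$ perfect matchings. A client has one edge in each direction, so $x_{i,v}\le1/L$. This solution is feasible to \eqref{lp} and costs $2n(1+\varphi)$.
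\end{proof}

\section{Discussion and future directions}\label{sec:concl}

The natural conjecture is that $\alpha^*$ is the approximation threshold of \FLM for all compatibility graphs. We have not been able to prove this, even when a perfect matching exists.

In that case, Theorems~\ref{thm:perfect} and~\ref{thm:hard} place the best assignment factor at opening factor $\lambda\ge2.011$ between $2+\eu^{-2\lambda}$ and $2+2\eu^{-2\lambda}$. The difference comes from pairs with no open facility near either client. Such a pair costs $6$ in our hard instances. In Algorithm~\ref{alg:perfect}, its fallback facility may be at distance $3$ from one client and $5$ from the other, so it may cost $8$. Closing the gap seems to call for a rounding that compensates for these pairs elsewhere.

For general graphs we see two sources of loss. The budget spent on $S_0$ does nothing to improve the matching. Moreover, a pair that is not direct is charged for the distances of both its clients, although twice the smaller distance would suffice. A way to combine the clusters of Section~\ref{sec:perfect} with the steps of \Exchange might remove the first loss.

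The loss does vanish as the opening factor grows. For any $T$, the bounds $\psi\le1-q$ and $g\ge0$ let us replace the coefficient $2.457$ in \eqref{eq:total} by $2+(3\beta-1)\eu^{-T}$. With the budget constraint weighted accordingly, Algorithm~\ref{alg:main} achieves any assignment factor above $2$ with a constant opening factor. By Theorem~\ref{thm:hard}, the factor $2$ itself cannot be reached in this way.

Finally, Theorem~\ref{thm:general} uses a stronger relaxation than \eqref{lp}. For general graphs, we only know that the integrality gap of \eqref{lp} lies between $\alpha^*$ and the $3.868$ of~\cite{abbasi}.

\end{document}
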